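# Ring schemes and plethories over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the commutative ring laws on affine space over $\mathbb Z$ in every dimension. Such a law is determined by its ring of integer points and a weight function at each prime, and the weights that occur are characterized by one linear condition. We deduce a classification of the torsion-free plethories over $\mathbb Z$ with integral fibres, including all those whose underlying ring is a polynomial ring. Such a plethory is nonlinear exactly when two of its characters differ by a positive power of Frobenius modulo a prime.

## 1. Introduction

Rings are commutative and unital, and ring schemes are affine. If $R=\operatorname{Spec}P$ is a ring scheme, $P$ is called a *biring*. A ring scheme over $\mathbb Z$ is an endofunctor of the category of rings, and a *plethory* is a biring with a comonad structure on this functor [TW, BW]. Plethories are the objects that act on rings. They govern differential rings, $\delta$-rings and $\lambda$-rings, for example.

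A biring is *linear* if it is $\operatorname{Sym}(L)$ for a cocommutative coalgebra $L$, and a plethory is linear if it comes in this way from a bialgebra. The basic nonlinear example is the ring scheme $W$ of $p$-typical Witt vectors. The problem is to find all the others.

### Previous results

*Over fields.* Greenberg [Gr] began the structure theory of ring varieties. Carlson [Ca] proved that every plethory over a field of characteristic zero is linear, answering a question from [BH, BW]. He also treated plethories with zero Verschiebung over perfect fields. Gogolok and Kowalski [GK] classified coordinate algebra schemes over perfect fields. Bauer and Carlson [BC], building on Goerss [Go], computed tensor products of commutative affine groups over a perfect field, and hence the bilinear maps from which ring schemes are built.

*In mixed characteristic.* Buium [Bu] proved that a jet operator on a local domain of characteristic zero is equivalent to a derivation, a difference operator, a $\pi$-difference operator or a $\pi$-derivation. This is essentially the case of ring laws on $\mathbb A^2$ with a projection to $\mathbb A^1$. Borger and Wieland [BW] construct nonlinear plethories by blowing up. Deninger and Oh [DO] characterize Witt vectors among systems of ring schemes already equipped with Frobenius and Verschiebung maps.

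To my knowledge, no classification over $\mathbb Z$ or $\mathbb Z_p$ was known for ring laws of dimension at least three, or for polynomial plethories.

### New results

Fix a prime $p$. Let $B$ be a finite-dimensional algebra over a field, and let $n\colon\operatorname{Spec}B\to\mathbb Z$ be a function. Let $e_m\in B$ be the idempotent supported where $n=m$, and put $e_{\ge m}=\sum_{i\ge m}e_i$. We call the $e_m$ the *level idempotents* of $n$. For a subring $C\subset B$, put $C^{(m)}=C\cap e_{\ge m}B$. For $c\in e_{\ge m}B$ and an element $a$ of an algebra $A$, put
$$\langle c,a\rangle_m=\sum_{i\ge m}e_ic\otimes a^{p^{i-m}}\ \in B\otimes A .$$

**Definition 1.1.** An *order* is a ring $C$ that is free of finite rank over $\mathbb Z$. Write $C_p=C\otimes\mathbb Z_p$. A *weight at $p$* is a function $n_p\colon\operatorname{Spec}C_p[1/p]\to\mathbb Z$, taken modulo functions that are constant on each connected component of $\operatorname{Spec}C_p$. It is *admissible* if
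$$p\,e_m\,C_p^{(m)}\subset C_p\quad\text{for all }m.$$
A *weighted order* is an order with an admissible weight at every prime. A morphism $C\to C'$ is a ring homomorphism along which the weights of $C$ pull back to those of $C'$.

**Theorem A.** *The functor $R\mapsto R(\mathbb Z)$ lifts to an equivalence from smooth ring schemes over $\mathbb Z$ with connected fibres to weighted orders. Every such $R$ is an affine space as a scheme. If $R$ corresponds to $C$ and $A$ is a flat $\mathbb Z_p$-algebra, then $R(A)$ is the additive subgroup of $C_p[1/p]\otimes_{\mathbb Z_p}A$ generated by the $\langle c,a\rangle_m$ with $m\in\mathbb Z$, $c\in C_p^{(m)}$ and $a\in A$.*

Call a biring $P$ over $\mathbb Z$ *fibrewise integral* if it is torsion-free and $P\otimes\mathbb Q$ and all $P/pP$ are domains. Polynomial rings in any number of variables qualify. In §6 we define *weighted coalgebras*, which are directed unions of duals of weighted orders, and give an explicit composition product $\circ$ on them.

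**Theorem B.** *Fibrewise integral birings over $\mathbb Z$ are equivalent to weighted coalgebras. Fibrewise integral plethories over $\mathbb Z$ are equivalent to weighted coalgebras $L$ together with a bialgebra structure on the coalgebra $L\otimes\mathbb Q$ whose multiplication is a morphism $L\circ L\to L$.*

A *character* of a ring scheme is a homomorphism of ring schemes to $\mathbb G_a$. For a plethory, the characters over $\mathbb Z$ are the operations that act as ring endomorphisms.

**Theorem C.** *Let $P$ be a torsion-free biring or plethory over $\mathbb Z$ such that $P\otimes\mathbb Q$ is a domain and every $P/pP$ is reduced.*

1. *$P$ is nonlinear if and only if there are a prime $p$, an integer $r\ge1$ and characters $w,w'$ over $\overline{\mathbb Z}_p$ with $w'=w^{p^r}$ in $P\otimes\overline{\mathbb F}_p$.*
2. *A nonlinear fibrewise integral plethory has infinitely many characters over some $\overline{\mathbb Z}_p$. In particular, a fibrewise integral plethory that is finitely generated as a ring is linear.*

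These results rest on a local theorem, which also covers ramified and higher-dimensional bases.

**Theorem D.** *Let $O$ be a complete noetherian normal local domain of characteristic $0$ and residue characteristic $p$.*

1. *Let $R$ be a flat ring scheme over $O$ whose special fibre is connected and whose generic fibre is connected and of finite type. Then there is a homomorphism of ring schemes $W\to R$.*
2. *Smooth ring schemes over $O$ with connected fibres are equivalent to the admissible triples of Definition 3.1.*

We do not classify birings with disconnected or nonreduced fibres, although Theorem C(1) allows disconnected special fibres and Theorem D(1) allows nonreduced ones.

The proof adapts Teichmüller's limit construction to produce a multiplicative curve in $R$. This curve grades the coordinate ring, and the grading reduces the problem to linear algebra. The expressions $\langle c,t\rangle_m$ are $p$-typical curves in the sense of Cartier (see [La]), but no Cartier theory is assumed.

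## 2. The Teichmüller curve

We use the following result of Carlson [Ca, §§2, 4].

> A connected ring scheme over a field $K$ of characteristic $0$ is unipotent. Its biring is therefore $\operatorname{Sym}(H)$, where $H$ is the coalgebra of additive elements.

In particular, homomorphisms between such ring schemes are linear. If $\dim H<\infty$, the ring scheme is $A\mapsto B\otimes_KA$ with $B=H^*$, and we write $K[B]=\operatorname{Sym}(H)$.

In §§2–3, $O$ is as in Theorem D, with fraction field $K$ and residue field $k$. For a finite extension $K'/K$, the integral closure $O'$ is again such a ring. We write $\mathfrak m'$ for its maximal ideal and $k'$ for its residue field.

Let $B$ be a $K$-algebra of dimension $d<\infty$. A *model* of $B$ is a flat ring scheme $R=\operatorname{Spec}P$ over $O$ with $P\otimes K=K[B]$ as birings. We do not assume $P$ finitely generated. For a torsion-free $O$-algebra $A$,
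$$R(A)=\{x\in B\otimes_OA: f(x)\in A\text{ for all }f\in P\}. \tag{2.1}$$
Since $O'\cap K=O$, an element of $B[t]$ that lies in $R(O'[t])$ lies in $R(O[t])$.

Choose a finite Galois extension $K'/K$ splitting the residue fields of $B$. Put $P'=P\otimes_OO'$, and let $X$ be the set of $K$-algebra maps $B\to K'$. We regard the elements of $X$ as linear forms in $P'\otimes_{O'}K'$. Functions on $\operatorname{Spec}B$ are the Galois-invariant functions on $X$.

**Lemma 2.1.** *Every $w\in X$ lies in $P'$.*

*Proof.* Since $P'$ is flat and $O'$ is normal, $P'$ is the intersection of its localizations at the height one primes of $O'$. So we may work over a discrete valuation ring, with uniformizer $\pi$. Take $a\ge0$ minimal with $u=\pi^aw\in P'$. If $a>0$, then $u\ne0$ in the vector space $P'/\pi$. But $u\otimes u=\pi^a\Delta^\times(u)$ vanishes modulo $\pi$, where $\Delta^\times$ is the comultiplication. This is a contradiction. ∎

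For $r\ge 0$, write $w'\equiv w^{p^r}$ if $w'-w^{p^r}$ is nilpotent in $P\otimes k'$. Consider the condition

**(N)** No $w\in X$ satisfies $w\equiv w^{p^r}$ with $r\ge1$.

It holds if $R_k$ is connected. Indeed, $R_k$ has a rational point, so $R_{\bar k}$ is then connected. A character violating (N) would map $R_{\bar k}$ onto a finite set of closed points of the line containing both $0$ and $1$.

Call $n\colon\operatorname{Spec}B\to\mathbb Z_{\ge0}$ a *weight function of $R$* if
$$\tau_n(t):=\langle1,t\rangle_0=\sum_me_mt^{p^m}\quad\text{lies in }R(O[t]).$$

**Theorem 2.2.** *Let $R$ be a model satisfying* (N).

1. *$R$ has a weight function $n$. If no congruence $w'\equiv w^{p^r}$ with $r\ge1$ holds, one can take $n=0$.*
2. *Given a weight function $n$, a function $n'\ge0$ is a weight function if and only if the level idempotents of $n'-n$ lie in $R(O)$.*

*Proof.* **Step 1: the characters on the special fibre.** The elements of $X$ generate a sub-biring of $P\otimes\bar k$. Its spectrum is a closed subring scheme of $\mathbb G_a^X$. Let $\Sigma\subset\bar k^X$ be its ring of $\bar k$-points. A polynomial in the characters is nilpotent if and only if it vanishes on $\Sigma$.

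For $w\in X$, the image $w(\Sigma)$ is a Zariski closed subring of $\bar k$. By (N) it is not a finite field, so it equals $\bar k$. Hence $\ker(w|_\Sigma)$ is a maximal ideal. Say that $w$ and $w'$ are in the same *class* if these kernels agree.

In that case $w'=\theta\circ w$ on $\Sigma$, where $\theta$ is a field automorphism of $\bar k$ with closed graph. The graph of $\theta$ on $\bar k^\times$ is a closed subgroup of $\mathbb G_m^2$ that projects bijectively to both factors. Its identity component is a torus $\{(t^a,t^b)\}$ with $a,b$ coprime. Injectivity of the projections forces $|a|$ and $|b|$ to be powers of $p$. Thus $\theta(x)=x^{\pm p^r}$ on $\bar k^\times$ for some $r\in\mathbb Z$, and additivity of $\theta$ excludes the minus sign.

So two characters are in the same class exactly when one is congruent to a $p^r$-th power of the other for some $r\ge0$, and $r$ is then unique. Choose representatives $w_1,\dots,w_s$ of the classes such that every $w$ in the $i$-th class satisfies
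$$w\equiv w_i^{\,p^{n(w)}}\quad\text{with }n(w)\ge0.$$
The function $n$ does not depend on the choices. It is Galois-invariant, because the Galois group preserves congruences. It is zero if no congruence with $r\geq1$ holds.

By the Chinese remainder theorem, $(w_1,\dots,w_s)\colon\Sigma\to\bar k^s$ is surjective. Hence $w_1,\dots,w_s$ are algebraically independent in $P\otimes k'$.

**Step 2: Teichmüller points.** Let $q$ be a power of $p$. After enlarging $K'$ as needed, let $\zeta_1,\dots,\zeta_s\in O'$ be any solutions of $\zeta^q=\zeta$. For $w$ in the $i$-th class, put $\zeta_w=\zeta_i^{p^{n(w)}}$. Let $1_w\in B\otimes K'$ be the primitive idempotent belonging to $w$. We claim that
$$z:=\sum_{w\in X}\zeta_w1_w\ \in R(O'). \tag{2.2}$$

A commutative Hopf algebra over a field is faithfully flat over any Hopf subalgebra [Wa, 14.1]. So $P\otimes k'$ is faithfully flat over the polynomial ring $k'[w_1,\dots,w_s]$. By the fibrewise flatness criterion for nilpotent ideals, which needs no finiteness hypothesis [St, Tag 06A5], $P'/\mathfrak m'^MP'$ is faithfully flat over $(O'/\mathfrak m'^M)[w_1,\dots,w_s]$ for each $M\geq 1$. Therefore
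$$A_M=P'/(\mathfrak m'^M,\ w_1-\zeta_1,\dots,w_s-\zeta_s)$$
is faithfully flat over $O'/\mathfrak m'^M$. In $A_M$, the elements $p$ and $w-\zeta_w$ are nilpotent. Hence for large $N$ we have
$$\tbinom{q^N}{j}=0\quad(0<j<d),\qquad w^{q^N}=\zeta_w\quad(w\in X)\qquad\text{in }A_M. \tag{2.3}$$

Let $x\in R(P')\subset B\otimes_OP'$ be the tautological point. Write $x=\sum_ww\,1_w+\nu$. Then $\nu$ has coefficients in the nilradical of $B\otimes K'$, so $\nu^d=0$. For $q^N\ge d$ we get
$$x^{q^N}=\sum_w\sum_{j<d}\tbinom{q^N}{j}\,w^{q^N-j}\,1_w\nu^j .$$
Scale a $K'$-basis of $B\otimes K'$ so that the finitely many elements $1_w\nu^j$ have coordinates in $P'$. Then $z$ has coordinates in $P'\cap K'=O'$, and $x^{q^N}$ has coordinates in $P'$. By (2.3), these coordinates agree in $A_M$ for large $N$.

Let $f\in P$. Choose $0\ne\delta\in O'$ such that $\delta f$ is a polynomial over $O'$ in the coordinates. Then $\delta f(z)\in O'$, and its image in $A_M$ equals that of $\delta f(x^{q^N})$ for large $N$. Since $R(P')$ is a ring, $f(x^{q^N})\in P'$. So the image of $\delta f(z)$ lies in $\delta A_M$.

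By faithful flatness, $\delta f(z)\in\delta O'+\mathfrak m'^M$. This holds for all $M$, so Krull's intersection theorem gives $f(z)\in O'$. This proves (2.2).

**Step 3: existence.** Taking all $\zeta_i$ equal to $\zeta$ shows that $\tau_n(\zeta)\in R(O')$ whenever $\zeta^{q-1}=1$. Given $f\in P$, choose $q-1$ larger than the degree of $f(\tau_n(t))\in K[t]$. Differences of distinct $(q-1)$-th roots of unity are units. So Lagrange interpolation shows that this polynomial has coefficients in $O'\cap K=O$. This proves (1).

**Step 4: uniqueness.** The level idempotents of a function on $\operatorname{Spec}B$ lie in $R(O)$ if and only if the function is constant on classes. Sufficiency is (2.2) with $\zeta_i\in\{0,1\}$. For necessity, evaluate a congruence $w'\equiv w^{p^r}$ at an idempotent of $R(O)$.

It therefore suffices to show that $n'\ge0$ is a weight function if and only if $n'-n$ is constant on classes, with $n$ as in Step 1. If $n'$ is a weight function, evaluating $w'\equiv w^{p^r}$ at $\tau_{n'}(t)$ gives $n'(w')=n'(w)+r$, as required.

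Conversely, suppose $n'-n$ is constant on classes. It is nonnegative, because $n$ vanishes somewhere on each class. If $\varepsilon_j\in R(O)$ are its level idempotents, then $\tau_{n'}(t)=\sum_j\varepsilon_j\tau_n(t^{p^j})\in R(O[t])$. ∎

**Corollary 2.3.** *Let $n$ be a weight function of a model $R$. Grade $K[B]$ by placing $(e_mB)^*$ in degree $p^m$. Then $P$ is a graded subring with $P_0=O$. Moreover, there is a homomorphism of ring schemes $W\to R$.*

*Proof.* If $f\in P$ has homogeneous components $f_j$, then $\sum f_j(x)t^j=f(\tau_n(t)x)$ lies in $P[t]$, where $x$ is the tautological point. So $f_j\in P$. Evaluation at $0$ shows that $P\cap K=O$.

Let $\mathrm{gh}_m=\sum_{r\le m}p^ra_r^{p^{m-r}}$ be the ghost components of $W$. Over $K$, the map
$$(a_0,a_1,\dots)\longmapsto\sum_me_m\,\mathrm{gh}_m=\sum_r\langle p^re_{\ge r},a_r\rangle_r$$
is a homomorphism of ring schemes. Each summand on the right is defined over $O$, by (2.1) and the identity
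$$\langle p^re_{\ge r},t^{p^r}\rangle_r=\sum_{\zeta^{p^r}=1}\tau_n(\zeta t).\qquad∎$$

This proves Theorem D(1).

## 3. The local classification

**Definition 3.1.** An *admissible triple* $(B,C,n)$ consists of a finite-dimensional $K$-algebra $B$, a subring $C$ (not necessarily an $O$-module), and a function $n\colon\operatorname{Spec}B\to\mathbb Z$, such that for all $m$:

* **(A1)** $e_mC^{(m)}$ is a free $O$-submodule of $e_mB$ that spans it over $K$;
* **(A2)** $\langle c,\lambda\rangle_m\in C$ for all $c\in C^{(m)}$ and $\lambda\in O$;
* **(A3)** $p\,e_mC^{(m)}\subset C$.

We take $n$ modulo functions whose level idempotents lie in $C$. A morphism is a $K$-algebra map $\varphi\colon B\to B'$ with $\varphi(C)\subset C'$ that pulls the class of $n$ back to the class of $n'$.

The conditions do not depend on the representative $n$. A change of representative decomposes the triple as a product and shifts $n$ by a constant on each factor. We always choose $n\ge0$.

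An *adapted basis* is a list of elements $c_j\in C^{(m_j)}$, $1\le j\le d$, such that for each $m$ the $e_mc_j$ with $m_j=m$ form an $O$-basis of $e_mC^{(m)}$.

**Theorem 3.2.** *The functor $R\mapsto(R(K),R(O),n)$, where $n$ is a weight function of $R$, is an equivalence from smooth ring schemes over $O$ with connected fibres to admissible triples. For a torsion-free $O$-algebra $A$, the group $R(A)$ is generated by the $\langle c,a\rangle_m$ with $c\in C^{(m)}$ and $a\in A$. For any adapted basis,*
$$\mathbb A^d_O\to R,\qquad(a_j)\mapsto\sum_j\langle c_j,a_j\rangle_{m_j} \tag{3.1}$$
*is an isomorphism of schemes.*

*Proof.* **Step 1: from triples to ring schemes.** Let $S_r\in\mathbb Z[a,b]$ be the Witt coordinates of $[a]+[b]$. Thus $S_0=a+b$ and $a^{p^i}+b^{p^i}=\sum_{r\le i}p^rS_r^{p^{i-r}}$. The following identities are checked by multiplying by each $e_i$:
$$\langle c,a\rangle_m=\langle c,a^p\rangle_{m+1}\qquad(c\in e_{\ge m+1}B), \tag{3.2}$$
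$$\langle c,\lambda a\rangle_m=\big\langle\langle c,\lambda\rangle_m,a\big\rangle_m\qquad(\lambda\in O), \tag{3.3}$$
$$\langle c,a\rangle_m+\langle c,b\rangle_m=\sum_{r\ge0}\langle p^re_{\ge m+r}c,\,S_r(a,b)\rangle_{m+r}, \tag{3.4}$$
$$\langle c,a\rangle_m\,\langle c',a'\rangle_{m'}=\langle cc',\,a^{p^{m'-m}}a'\rangle_{m'}\qquad(m\le m'). \tag{3.5}$$

Let $(B,C,n)$ be admissible, and let $A$ be a torsion-free $O$-algebra. Let $F^m\subset B\otimes_OA$ be the subgroup generated by the $\langle c,a\rangle_i$ with $i\ge m$, $c\in C^{(i)}$ and $a\in A$. Put $R_C(A)=F^0$. It is a subring by (3.5).

If $c\in C^{(m)}$, then $p^re_{\ge m+r}c\in C^{(m+r)}$ by (A3) and induction on $r$. So (3.4) shows that $(c,a)\mapsto\langle c,a\rangle_m$ is biadditive modulo $F^{m+1}$. By (3.2), it factors through $C^{(m)}/C^{(m+1)}=e_mC^{(m)}$. By (3.3) and (A2), it is $O$-balanced. We obtain a surjection
$$e_mC^{(m)}\otimes_OA\longrightarrow F^m/F^{m+1}.$$
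Its composite with multiplication by $e_m$ is the natural map to $e_mB\otimes_OA$, which is injective by (A1). So the surjection is bijective.

Since $F^m=0$ for large $m$, it follows that (3.1) gives a bijection $A^d\to R_C(A)$, natural in $A$. Applying this to polynomial rings over $O$ gives a ring scheme structure $R_C$ on $\mathbb A^d_O$. It is a model of $B$ by (A1). We have $R_C(O)=C$ by (A2) and the equality $c=\langle c,1\rangle_0$. Finally, $n$ is a weight function, because $\langle1,t\rangle_0\in R_C(O[t])$.

**Step 2: every $R$ arises in this way.** Let $R=\operatorname{Spec}P$ be smooth with connected fibres. It is a model of $B=R(K)$. Put $C=R(O)$, choose a weight function $n$, and grade $P$ as in Corollary 2.3.

The ideal of the zero section is $I=P_{>0}$. By smoothness, $I/I^2$ is a free graded $O$-module, and $(I/I^2)\otimes K=B^*$. Lift a homogeneous basis to homogeneous elements $x_1,\dots,x_d\in P$, of degrees $p^{m_j}$. They generate $P$, by induction on the degree. They are algebraically independent because $\dim K[B]=d$.

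Let $\gamma_j(t)\in R(O[t])$ be the $j$-th coordinate axis, and put $c_j=\gamma_j(1)\in C$. A linear form on $e_iB$ is homogeneous of degree $p^i$. So its value on $\gamma_j(t)$ is a constant multiple of $t^{p^{i-m_j}}$ if $i\ge m_j$, and is zero otherwise. Hence
$$c_j\in C^{(m_j)},\qquad\gamma_j(t)=\langle c_j,t\rangle_{m_j}.$$

Consider $\sigma\colon\mathbb A^d\to R$, $(t_j)\mapsto\sum_j\gamma_j(t_j)$. Give $t_j$ degree $p^{m_j}$. Then $\sigma^*\colon P\to O[t_1,\dots,t_d]$ is graded, and $\sigma^*x_j\equiv t_j$ modulo $(t_1,\dots,t_d)^2$. So $\sigma^*$ is surjective. Both sides are polynomial rings in $d$ variables, so $\sigma$ is an isomorphism. Its differential at $0$ shows that the $e_{m_j}c_j$ form a $K$-basis of $B$.

Every $c\in C$ is thus uniquely $\sum_j\langle c_j,a_j\rangle_{m_j}$ with $a_j\in O$. By looking at the least $m_j$ with $a_j\neq0$, we see that $c\in C^{(m)}$ if and only if $a_j=0$ whenever $m_j<m$. In that case $e_mc=\sum_{m_j=m}a_je_mc_j$. This proves (A1).

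For such $c$ we also have
$$\langle c,t\rangle_m=\sum_{m_j\ge m}\gamma_j\big(a_jt^{p^{m_j-m}}\big)\in R(O[t]). \tag{3.6}$$
Setting $t=\lambda$ proves (A2). Summing (3.6) over the $p$-th roots of unity gives $p(c-e_mc)\in R(O')\cap B=C$, which proves (A3). Finally, (3.6) gives $R_C(A)\subset R(A)$, and the surjectivity of $\sigma$ gives the reverse inclusion. Hence $R=R_C$.

**Step 3: morphisms.** A homomorphism $R\to R'$ is determined by its generic fibre, which is a $K$-algebra map $\varphi\colon B\to B'$. It sends $C$ into $C'$. It also sends $\tau_n$ to $\tau_{n\circ\operatorname{Spec}\varphi}$, so $n\circ\operatorname{Spec}\varphi$ is a weight function of $R'$. By Theorem 2.2(2), $\varphi$ is a morphism of triples.

Conversely, let $\varphi$ be a morphism of triples. By Theorem 2.2(2), we may take $n'=n\circ\operatorname{Spec}\varphi$. Then $\varphi(C^{(m)})\subset C'^{(m)}$ and $\varphi\langle c,a\rangle_m=\langle\varphi c,a\rangle_m$. So $\varphi$ maps $R(A)$ into $R'(A)$ for all torsion-free $A$. Taking $A=P$ shows that $\varphi$ extends over $O$. ∎

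This proves Theorem D(2). If $n=0$, then $C$ is a finite free $O$-algebra and $R(A)=C\otimes_OA$, so $R$ is linear.

**Lemma 3.3.** *For $O=\mathbb Z_p$, a triple is admissible if and only if $C$ is a $\mathbb Z_p$-order in $B$ and* (A3) *holds.*

*Proof.* If the triple is admissible, then $C$ is a compact subgroup of $B$ by (3.1), and it spans $B$ by (A1). So it is an order.

Conversely, (A1) is clear for an order. For $\lambda\in\mathbb Z_p$, write $\lambda^{p^r}-\lambda^{p^{r-1}}=p^ru_r$ with $u_r\in\mathbb Z_p$. Then for $c\in C^{(m)}$,
$$\langle c,\lambda\rangle_m=\lambda c+\sum_{r\ge1}u_r\,p^re_{\ge m+r}c,$$
which lies in $C$ by (A3). ∎

## 4. Proof of Theorem A

We repeatedly use that a torsion-free abelian group $P$ satisfies
$$P=\{f\in P\otimes\mathbb Q: f\in P\otimes\mathbb Z_p\text{ for all }p\}. \tag{4.1}$$

**The functor.** Let $R=\operatorname{Spec}P$ be smooth over $\mathbb Z$ with connected fibres. Put $B=R(\mathbb Q)$, and choose an order $C_0$ spanning $B$. Since $P$ is finitely generated, $P[1/N]=\operatorname{Sym}(C_0^\vee)[1/N]$ for some $N$. So the $\mathbb Z_p$-orders $R(\mathbb Z_p)$ equal $C_0\otimes\mathbb Z_p$ for almost all $p$.

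It follows that $C=R(\mathbb Z)$, which is the intersection of $B$ with all the $R(\mathbb Z_p)$, is an order with $C_p=R(\mathbb Z_p)$. Theorem 3.2 and Lemma 3.3 make it a weighted order. By (4.1), a homomorphism of generic fibres extends over $\mathbb Z$ if and only if it extends over every $\mathbb Z_p$. Hence the functor is fully faithful.

**Gluing.** Let $C$ be a weighted order, and put $B=C\otimes\mathbb Q$. Theorem 3.2 gives birings $P_p\subset\mathbb Q[B]\otimes\mathbb Q_p$.

For almost all $p$, the ring $C_p$ contains the maximal order of the maximal étale subalgebra of $B$, and hence all idempotents of $B\otimes\mathbb Q_p$. For these $p$ the weight is trivial and $P_p=\operatorname{Sym}(C_p^\vee)$.

Each $P_p$ is a free $\mathbb Z_p$-module. So its part of ordinary degree at most $D$ is a lattice in $\mathbb Q[B]_{\le D}\otimes\mathbb Q_p$, and this lattice is the standard one for almost all $p$. Therefore
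$$P=\{f\in\mathbb Q[B]:f\in P_p\text{ for all }p\}$$
satisfies $P\otimes\mathbb Z_p=P_p$. It is a biring by (4.1). It is finitely generated, because for large $D$ the lattice $P_{\le D}$ generates every $P_p$.

**The scheme is an affine space.** Fix $p$, and let $y$ be linear coordinates on $B$. By (3.1), $P_p=\mathbb Z_p[g(y)]$, where $g$ is the composite of a linear automorphism and a unitriangular polynomial automorphism of $\mathbb A^d_{\mathbb Q_p}$.

Approximate the coefficients of both factors by rational numbers, keeping their shape. This gives an automorphism $g'$ of $\mathbb A^d_{\mathbb Q}$. The automorphisms $g'g^{-1}$ and $gg'^{-1}$ have bounded degree and tend to the identity as the approximation improves. So they eventually have coefficients in $\mathbb Z_p$. Then $P_p=\mathbb Z_p[g'(y)]$, and hence $P\otimes\mathbb Z_{(p)}=\mathbb Z_{(p)}[g'(y)]$.

By Bass–Connell–Wright [BCW], a finitely presented algebra that is polynomial at every maximal ideal of the base is the symmetric algebra of a finitely generated projective module. So $P$ is a polynomial ring over $\mathbb Z$. In particular, it is smooth with connected fibres. This proves essential surjectivity and the assertion about affine space. The formula for $R(A)$ is part of Theorem 3.2. ∎

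## 5. Removing finiteness

The main plethories are not finitely generated. We show that they are unions of birings covered by Theorem A.

**Proposition 5.1.** *Let $R=\operatorname{Spec}P$ be a model of $B$ over $\mathbb Z_p$ with a weight function $n$. Suppose $P/pP$ is reduced. Then $P$ is an increasing union of birings of smooth models of $B$ with connected fibres, each having $n$ as a weight function.*

*Proof.* Grade $P$ by Corollary 2.3. Each $P_j$ is an open $\mathbb Z_p$-submodule of a finite-dimensional $\mathbb Q_p$-vector space. Let $J_j$ be the largest subspace contained in $P_j$. An open submodule containing no line is bounded, by compactness of the unit sphere. So $P_j/J_j$ is free of finite rank.

The sum $J=\bigoplus J_j$ is the largest $\mathbb Q_p$-subspace of $P$, and hence an ideal of $\mathbb Q_p[B]$. Every linear map from $J$ to a free $\mathbb Z_p$-module is zero. Thus the structure maps of $P$ descend to $\bar P=P/J$, and $\bar R=\operatorname{Spec}\bar P$ is a flat closed subring scheme of $R$.

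Closed subgroups of vector groups in characteristic $0$ are linear subspaces. So $\bar R$ is a model of a subalgebra $B'\subset B$, and $J$ is the ideal of $B'$. The point $\tau_n\colon P\to\mathbb Z_p[t]$ kills $J$. Hence all $e_m$ lie in $B'$, and they define a weight function of $\bar R$.

The ring $\bar P/p=P/p$ is a connected graded commutative Hopf algebra over $\mathbb F_p$, finite-dimensional in each degree. By Borel's theorem [MM, Theorem 7.11], applied after doubling degrees, it is a tensor product of algebras with one homogeneous generator each. Being reduced, it is a polynomial ring.

By Nakayama's lemma in each degree, homogeneous lifts of the generators freely generate $\bar P$. There are $\dim B'$ of them, as one sees after inverting $p$. So $\bar R$ is smooth with connected fibres. Put $C'=\bar R(\mathbb Z_p)$, and choose an adapted basis $(c_j)$ of $C'$.

Choose a $\mathbb Z_p$-order $\Omega$ of $B$ containing $C'$ and all $e_m$. For example, take the multiplier ring of a lattice stable under the finite algebra they generate. Choose elements $\omega_l\in\Omega$, each lying in some $e_mB$, that give a basis of $\Omega/(\Omega\cap B')$. For large $r$ we have $p^r(\Omega\cap B')\subset C'$, and then
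$$C_r=C'+p^r\Omega=C'\oplus\bigoplus_l\mathbb Z_p\,p^r\omega_l$$
is an order in $B$. The direct sum decomposition shows that it satisfies (A3), and that the $c_j$ together with the $p^r\omega_l$ form an adapted basis.

Use the polynomial coordinates $(x,y)$ on $B$ given by $\sum_j\langle c_j,x_j\rangle_{m_j}+\sum_l\omega_ly_l$. By (3.1), the biring of $C_r$ is $\mathbb Z_p[x,y/p^r]$. Also $J=(y)$ and $\bar P=\mathbb Z_p[x]$. Hence
$$P=\{f\in\mathbb Q_p[x,y]:f(x,0)\in\mathbb Z_p[x]\}=\bigcup_r\mathbb Z_p[x,y/p^r].\qquad∎$$

Call a relation $w'=w^{p^r}$ as in Theorem C, with $r\geq1$, a *Frobenius congruence*.

**Theorem 5.2.** *Let $P$ be a torsion-free biring over $\mathbb Z$ with $P\otimes\mathbb Q$ a domain and all $P/pP$ reduced. Suppose there is no Frobenius congruence with $w'=w$. Then $P$ is a directed union of smooth sub-birings with connected fibres. If there is no Frobenius congruence at all, these can be taken linear.*

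The hypotheses hold for fibrewise integral $P$, by the argument following (N).

*Proof.* Smooth birings are finitely generated. So it suffices to place each finite subset $T\subset P$ in a sub-biring of the stated kind.

Write $P\otimes\mathbb Q=\operatorname{Sym}(H)$. Every coalgebra over a field is the union of its finite-dimensional subcoalgebras, so $T\subset\operatorname{Sym}(H_1)$ for one such $H_1$. Put $Q=P\cap\operatorname{Sym}(H_1)$.

The quotient $P/Q$ is torsion-free. So $Q\otimes Q$ is saturated in $P\otimes P$, which makes $Q$ a sub-biring. For the same reason, $Q/pQ$ embeds in $P/pP$. Replacing $P$ by $Q$, we may assume $P\otimes\mathbb Q=\mathbb Q[B]$ with $\dim B<\infty$.

Since $\mathbb F_p$ is perfect, $P\otimes\overline{\mathbb F}_p$ is reduced. So the congruences of §2 are equalities in this ring, and each $P\otimes\mathbb Z_p$ satisfies (N).

Choose an order $C_0$ spanning $B$. For all but finitely many $p$,
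$$T\subset\operatorname{Sym}(C_0^\vee)\otimes\mathbb Z_p\subset P\otimes\mathbb Z_p.$$
At each remaining prime, Theorem 2.2 and Proposition 5.1 give a smooth model with connected fibres whose biring contains $T$ and is contained in $P\otimes\mathbb Z_p$.

The corresponding local orders and weights glue to a weighted order in $B$. By Theorem A and (4.1), its biring contains $T$ and is contained in $P$. If there are no Frobenius congruences, all the weight functions can be taken to be zero, and this biring is linear. ∎

## 6. Plethories

Let $H$ be a cocommutative $\mathbb Q$-coalgebra. Let $Y_p(H)$ be the set of simple subcoalgebras of $H\otimes\mathbb Q_p$; it is functorial in $H$. Suppose $M\subset H$ is a finitely generated subgroup with $\Delta M\subset M\otimes M$ and $\epsilon M\subset\mathbb Z$. Then $M^\vee$ is an order, and $\operatorname{Spec}(M^\vee\otimes\mathbb Q_p)$ is a subset of $Y_p(H)$.

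**Definition 6.1.** Given functions $n_p\colon Y_p(H)\to\mathbb Z$, call such an $M$ a *piece* if the $n_p$ make $M^\vee$ a weighted order. A *weighted coalgebra* consists of $H$, the functions $n_p$, and a subgroup $L$ spanning $H$ that is a directed union of pieces. A morphism is a coalgebra map $f\colon H\to H'$ with $f(L)\subset L'$ such that, for every piece $M\subset L$ and every $p$, the functions $n'_p\circ f$ and $n_p$ define the same weight on $M^\vee$.

We next compute the composition of ring schemes. Write $R_C$ for the ring scheme of a weighted order $C$.

**Proposition 6.2.** *Let $C$ and $D$ be weighted orders. The functor $A\mapsto R_C(R_D(A))$ is the ring scheme of a weighted order $C\circ D$ spanning $C\otimes D\otimes\mathbb Q$. Its completion at $p$ is additively generated by the elements*
$$\sum_{i\ge m}e_ic\otimes a^{p^{i-m}}\qquad(m\in\mathbb Z,\ c\in C_p^{(m)},\ a\in D_p).$$
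*Its weight at $p$ is the sum of the weights pulled back from the two factors.*

*Proof.* If $R_C\cong\mathbb A^d$ and $R_D\cong\mathbb A^{d'}$, then the composite is $\mathbb A^{dd'}$ as a scheme. So Theorem A applies to it. Its $\mathbb Z_p$-points are $R_C(D_p)$, which Theorem A describes as stated.

Choose weight functions $n$ and $n'$ for the two factors, with level idempotents $e_i$ and $e'_j$. Then
$$\tau_n(\tau_{n'}(t))=\sum_{i,j}(e_i\otimes e'_j)\,t^{p^{i+j}}$$
lies in $R_C(R_D(\mathbb Z_p[t]))$. So $n+n'$ is a weight function. ∎

For weighted coalgebras $L$ and $L'$, define
$$L\circ L'=\bigcup_{M,M'}(M^\vee\circ M'^\vee)^\vee\ \subset H\otimes H',$$
with weights $n_p+n'_p$. Here $M$ and $M'$ run over the pieces contained in $L$ and $L'$.

**Proof of Theorem B.** By Theorem 5.2, a fibrewise integral biring $P$ is the directed union of its smooth sub-birings $P_\alpha$ with connected fibres. Conversely, any directed union of such birings is fibrewise integral, because a filtered colimit of domains is a domain.

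Let $C_\alpha$ be the weighted order of $P_\alpha$, and put $M_\alpha=C_\alpha^\vee$. Write $P\otimes\mathbb Q=\operatorname{Sym}(H)$. The $M_\alpha$ form a directed system of subgroups of $H$, and their union $L$ spans $H$.

The weights of the $C_\alpha$ at $p$ come from a single function on $Y_p(H)$. To see this, call two points *linked* if they lie in the same connected component of $\operatorname{Spec}(C_\alpha\otimes\mathbb Z_p)$ for some $\alpha$. By directedness, this is an equivalence relation. The difference of the weights of two linked points is independent of $\alpha$. Choosing a base point in each equivalence class therefore defines $n_p$. Different choices give weighted coalgebras that are isomorphic through the identity map.

Conversely, Theorem A turns the pieces of a weighted coalgebra into a directed system of birings. The transition maps are injective, because they are injective over $\mathbb Q$. The two constructions are inverse to each other, since any two directed exhaustions by finitely generated subobjects are mutually cofinal.

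On both sides, a morphism maps each finitely generated term of the source into a term of the target. So in both categories
$$\operatorname{Hom}=\varprojlim_\alpha\varinjlim_\beta\operatorname{Hom}(C'_\beta,C_\alpha),$$
where the morphisms on the right are those of weighted orders. This proves the first equivalence.

Representable functors preserve limits. So if $R=\varprojlim R_\alpha$ and $R'=\varprojlim R'_\beta$, then $R\circ R'=\varprojlim R_\alpha\circ R'_\beta$. By Proposition 6.2, this ring scheme corresponds to $L\circ L'$.

A comonad structure on $R$ therefore amounts to morphisms $L\circ L\to L$ and $\mathbb Z\to L$ satisfying the associativity and unit laws. All the birings involved are torsion-free, so these laws can be checked over $\mathbb Q$. There they say that $H$ is a bialgebra. (With our order of factors, its product is opposite to plethysm.)

The unit imposes no further condition. It is a grouplike element of $M\otimes\mathbb Q$ for some piece $M\subset L$, that is, a ring map $M^\vee\to\mathbb Q$. Such a map takes values in $\mathbb Z$, so the unit lies in $M$. Compatibility with weights is automatic, since $\mathbb Z$ has only one weight at each prime. ∎

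**Proof of Theorem C.** (1) Suppose $P=\operatorname{Sym}(L)$. Characters are then homogeneous of degree $1$. They are nonzero in $P\otimes\overline{\mathbb F}_p$, because they send $1$ to $1$. So a Frobenius congruence is impossible for degree reasons.

If there is no Frobenius congruence, Theorem 5.2 writes $P$ as a directed union of birings $\operatorname{Sym}(M_\alpha)$. The inclusions are linear, because they are linear over $\mathbb Q$. Hence $P=\operatorname{Sym}(L)$ with $L=\bigcup M_\alpha$. If $P$ is a plethory, its structure maps $\operatorname{Sym}(L\otimes L)\to\operatorname{Sym}(L)$ and $\operatorname{Sym}(\mathbb Z)\to\operatorname{Sym}(L)$ are linear for the same reason. So $P$ is linear as a plethory.

(2) By (1), there is a Frobenius congruence $w'=w^{p^r}$. We produce one with $r$ replaced by $2r$.

For characters $u,v$ over $\overline{\mathbb Z}_p$, define a character $u*v$ on $\overline{\mathbb Z}_p$-algebras $A$ by
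$$R(A)\longrightarrow R(R(A))\xrightarrow{R(v)}R(A)\xrightarrow{u}A,$$
where the first map is the comultiplication. Let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ lift Frobenius. It acts on characters through their coefficients in $P\otimes\overline{\mathbb Z}_p$.

Let $A$ be an $\overline{\mathbb F}_p$-algebra with absolute Frobenius $\phi$. On $R(A)$ we have $w'=\phi^r\circ w$, and $(\sigma^ru)\circ R(\phi^r)=\phi^r\circ u$ for every character $u$. Therefore
$$(\sigma^rw')\circ R(w')=\phi^r\circ w'\circ R(w)=\phi^{2r}\circ w\circ R(w).$$
This says that $(\sigma^rw')*w'=(w*w)^{p^{2r}}$ in $P\otimes\overline{\mathbb F}_p$.

So infinitely many exponents occur in Frobenius congruences. Since the special fibre is connected, a pair of characters determines at most one exponent. Hence there are infinitely many characters. If $P$ is finitely generated, then $\dim H<\infty$, and there are only finitely many. ∎

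## 7. Examples

**Dimension two over $\mathbb Z_p$.** A nontrivial weight requires $B=\mathbb Q_p^2$ and $C=\{(x,y):x\equiv y \bmod p^a\}$ with $a\ge1$. Up to symmetry, the weight is $(0,f)$ with $f\ge1$. Admissibility says that $(p,0)\in C$, so $a=1$. Formula (3.1) becomes the ghost map $(x,\,x^{p^f}+py)$. These laws give Buium's $p$-derivations, and all other two-dimensional laws are linear.

**$\lambda$-rings.** For the plethory of symmetric functions, $H$ is spanned by the Adams operations $\psi_k$. The weights are $n_p(\psi_k)=v_p(k)$. The group $L$ is spanned by the necklace elements $\frac1k\sum_{j\mid k}\mu(k/j)\psi_j$.

**An exotic ring law on $\mathbb A^2_{\mathbb Z}$.** Let $C=\mathbb Z[5i]$. Give the two primes of $\mathbb Q(i)$ above $5$ the weights $0$ and $1$, and take trivial weights elsewhere. The resulting ring scheme is $A\mapsto\mathbb Z[i]\otimes A$ over $\mathbb Z[1/5]$, and it is the scheme of Witt vectors of length two over $\mathbb Z_5$.

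It has no character over $\mathbb Z$, since there is no ring map $C\to\mathbb Z$. It also receives no homomorphism from the big Witt vectors. Such a homomorphism would send $[t]$ to some $t^k$ with $k\ge1$, whereas $t^k\not\equiv t^{5k}\bmod5$. So the Witt vector structure of Theorem D(1) does not globalize.

**Reducedness is needed in Theorem C.** Let $P=\mathbb Z[x]\otimes\Gamma[y]$, where $\Gamma[y]$ is the divided power algebra, with the ring law of the dual numbers $x+y\varepsilon$. Its only character is $x$, so it has no Frobenius congruence. It is not linear, since its additive elements $\mathbb Zx+\mathbb Zy$ do not generate it.
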